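\documentclass{article}
\usepackage{amssymb,amsmath}

\newcommand{\DD}{\mathbb D}
\newcommand{\BB}{\mathbb B}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ca}{{\cal A}}
\newcommand{\ch}{{\cal H}}
\newcommand{\ck}{{\cal K}}
\newcommand{\cl}{{\cal L}}
\newcommand{\cn}{{\cal N}}
\newcommand{\cp}{{\cal P}}
\newcommand{\ct}{{\cal T}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Op}{{\rm Op}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\stm}[1]{\par\vspace{2mm}\noindent{\sl #1}\par\vspace{2mm}}

\begin{document}

\title{The exact smoothness of quantum locally symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how smooth the covariant non-formal quantization of a compact quotient $M$ of an irreducible bounded symmetric domain is. In any rank and for every $s>0$, we construct a Banach space of functions, lying between $C^\infty(M)$ and the Sobolev space $H^s(M)$, which is an algebra for the closed invariant product whenever $\hbar<1/s$. The bound is exact: the product of two smooth functions has $1/\hbar$ square integrable derivatives only if one of them is constant. Hence no covariant operator calculus on the weighted Bergman spaces turns $C^\infty(M)$ into an algebra, even when $M$ is a Riemann surface. The construction rests on an intertwiner solving an evolution equation, and the obstruction on the contraction of $\mathfrak{sl}_2(\R)$ to the Poincar\'e algebra.
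\end{abstract}

\section{Introduction}
\subsection{Motivations}
Deformation quantization \cite{BFFLS} replaces the pointwise product of functions on a symplectic manifold by an associative power series in $\hbar$ whose commutator begins with the Poisson bracket. A quantization is {\sl non-formal} when $\hbar$ is a number and the product of two functions is a function.

\noindent For compact manifolds the model is the non-commutative torus. Weyl's product on $\R^2$ commutes with translations and preserves the functions with bounded derivatives \cite{Ri93}. It therefore descends to the torus, where it has three properties.
\begin{enumerate}
\item[(i)] One and the same function space, containing all smooth functions, is an algebra for a whole interval of values of $\hbar$.
\item[(ii)] Complex conjugation is an involution, and the product is {\sl closed}: $\int f\star f'=\int ff'$.
\item[(iii)] The algebra is faithfully represented by bounded operators, with the correct classical limit.
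\end{enumerate}
On the torus, the space in (i) can be taken to be exactly the space of smooth functions.

\noindent Our problem is whether the same can be done for a compact quotient $M=\Gamma\backslash\DD$ of a bounded symmetric domain, the first case being a Riemann surface of genus at least two. Rieffel asks how a quantization passes to a quotient in \cite[Question 7]{Ri98}. After Question 20 he notes that general proofs are missing for the Weyl type calculi of symmetric spaces. Bieliavsky, Detournay and Spindel \cite{BDS} name Riemann surfaces among their motivations, but work on the hyperbolic plane only. The question whether $C^\infty(M)$ closes under an invariant product is formulated in \cite{Bi17}.

\noindent Toeplitz operators on a covering space give the classical limit in (iii), for surfaces \cite{KL,NN} and in general \cite{Ha}, but they do not give a product of functions. For surfaces, R\u adulescu \cite{Ra} obtains families of products on Banach algebras of Berezin symbols. These symbols are real analytic, so (i) fails. The convergent Wick product of the disc also lives on analytic functions, and its algebra degenerates on compact surfaces \cite{KRSW}. The products of Bieliavsky and Gayral \cite{BG} exist in every rank, but are invariant under a solvable group only and do not descend to $M$. Finally, the preprint \cite{Bi17} asserts that $C^\infty(M)$ closes when $M$ is a surface, and leaves open the extension to the other Hermitean symmetric spaces.

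\subsection{What is proved in this article}
Let $\DD=G/K$ be an irreducible bounded symmetric domain of rank $r$ and genus $p$. Let $\Gamma\subset G$ be a torsion-free cocompact lattice and $M=\Gamma\backslash\DD$. For $\hbar>0$ we set
\begin{equation}
\nu\;:=\;p-1+\frac1\hbar\;,
\end{equation}
so that $\nu$ runs through the weights of all the Bergman spaces $\ch_\nu$ of $\DD$. Let $\cn_\nu$ be the algebra of bounded operators on $\ch_\nu$ commuting with $\Gamma$. The unitary part of the Toeplitz map is an isomorphism $Q=Q_\hbar$ from $L^2(M)$ onto $L^2(\cn_\nu)$, and the closed invariant product is
\begin{equation}
f\star_\hbar f'\;:=\;Q^{-1}(\,Qf\;Qf'\,)
\end{equation}
whenever $Qf$ and $Qf'$ are bounded. Our first result is that (i), (ii) and (iii) can be achieved in every rank.

\stm{{\bf (A)} For every $s>0$ there is a Banach space $\ca^s$, independent of $\hbar$, with continuous inclusions $C^\infty(M)\subset\ca^s\subset H^s(M)$ and the following properties. For $0<\hbar<1/s$, the product $\star_\hbar$ makes $\ca^s$ a Banach algebra with unit $1$ satisfying {\rm (ii)}, and $Q_\hbar$ represents it faithfully by bounded operators. Both $\star_\hbar$ and $Q_\hbar$ depend smoothly on $\hbar\in(0,1/s)$, in norm. Moreover there is an $s_0$, depending only on $\DD$, such that for $f,f'\in H^{s_0}(M)$ and $\hbar\to0$
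\begin{equation}\label{LIM}
\begin{gathered}
\|Qf\|\to\|f\|_\infty\;,\qquad\|Qf\,Qf'-Q(ff')\|\to0\;,\\
\Big\|\frac i\hbar[Qf,Qf']-Q\{f,f'\}\Big\|\to0\;.
\end{gathered}
\end{equation}}

\noindent Our second result is that the restriction $s<1/\hbar$ is exact.

\stm{{\bf (B)} Let $\hbar>0$ and $f,f'\in C^\infty(M)$. Then $f\star_\hbar f'$ belongs to $H^s(M)$ for every $s<1/\hbar$. It belongs to $H^{1/\hbar}(M)$ if and only if $f$ or $f'$ is constant.}

\noindent A change of ordering cannot repair this. Call {\sl covariant calculus} any linear map $\Op:C^\infty(M)\to\cn_\nu$ whose composition with the Berezin symbol commutes with the Laplacian.

\stm{{\bf (C)} Let $\Op$ be a covariant calculus. If $\Op(f)\Op(f')$ lies in the range of $\Op$, then $\Op(f)$ or $\Op(f')$ is a scalar operator.}

\noindent Thus the question of \cite{Bi17} has a negative answer for these calculi, in every dimension. In particular (C) contradicts the closure of $C^\infty(M)$ asserted there for surfaces. In rank one the correct statement is the following, where $H^{s-}:=\bigcap_{s'<s}H^{s'}$.

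\stm{{\bf (D)} Let $r=1$ and $s>0$. Then $H^{s-}(M)$ is a Fr\'echet algebra under $\star_\hbar$ if and only if $s\le1/\hbar$.}

\noindent We do not claim that $\ca^s$ is a Poisson algebra, as Rieffel's definition of a strict deformation quantization would require. Quantizations that are not covariant calculi on the spaces $\ch_\nu$ are not considered.

\vspace{2mm}

\noindent The method resembles that of \cite{BDS} (see \cite{Bi26} for a recent account). There $\mathfrak{sl}_2(\R)$ is contracted to the Poincar\'e algebra while its affine subalgebra is kept fixed. The problem is solved in the contracted situation, and one returns by an equivariant intertwiner determined by an evolution equation. Both halves of this idea have analogues here. For (A), the intertwiner between two values of $\nu$, that is, two values of the curvature in units of $\hbar$, is found as the solution of an evolution equation. Here the equation is Kato's \cite{Ka}. For (B), the same contraction appears when the two vectors of a matrix coefficient are pulled apart along a geodesic. The Laplacian contracts to the mass operator of the Poincar\'e algebra, which is easy to invert. Reversing the contraction shows that certain matrix coefficients of a sufficiently smooth operator are $o(e^{-\nu t})$. Those of a product turn out to have exact order $e^{-\nu t}$.

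\noindent Other ingredients have known sources. The use of the unitary part of the Toeplitz map is the restriction principle of \cite{OO}. Norms defined by the modulus of the Berezin kernel appear in \cite{Ra}. Asymptotics of matrix coefficients are classical \cite{CM}. The obstruction resembles the failure of pseudo-differential operators of type $(1,1)$ to form an algebra \cite{Bo}.

\section{Hermitean symmetric spaces and their quotients}
\subsection{Definitions and elementary properties}
The facts collected here may be found in \cite{FK,He,Lo}. We realize $\DD$ as a circled convex domain in $\C^n$. The group $G$ is the identity component of its automorphism group, and $K$ is the stabilizer of $0$. The Jordan determinant $h(z,w)$ is a polynomial in $z$ and $\bar w$ without zeros on $\DD\times\DD$. The invariant measure is $\dd m=h(z,z)^{-p}\dd z$. We write
\begin{equation}
\frac{h(z,z)^{1/2}\,h(w,w)^{1/2}}{h(z,w)}\;=\;\delta(z,w)\,e^{i\theta(z,w)}\;,\qquad\delta_z:=\delta(0,z)\;,
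\end{equation}
with $\delta>0$, $\theta$ continuous and $\theta(0,0)=0$. The function $\delta$ and the three-point phase $S(x,y,z):=\theta(x,y)+\theta(y,z)+\theta(z,x)$ are $G$-invariant. The polynomial $\zeta\mapsto h(\zeta z,w)$ has degree at most $r$, equals $1$ at $0$, and has no zero in the closed unit disc. Hence
\begin{equation}\label{TRI}
|\theta|\le\frac{r\pi}2\;,\qquad|h|\le2^r\;,\qquad\delta(x,y)\,\delta(y,z)\;\le\;2^r\,\delta(x,z)\;,
\end{equation}
where the last inequality is obtained by moving $y$ to $0$.

\noindent Fix a frame $\epsilon_1,\dots,\epsilon_r$ of minimal tripotents. Every pair $(z,w)$ is conjugate under $G$ to a unique pair $(0,\sum\tanh(t_i)\epsilon_i)$ with $t_1\ge\dots\ge t_r\ge0$. These polar coordinates are $1$-Lipschitz in each variable for the Riemannian distance. One has $\delta=\prod(\cosh t_i)^{-1}$, and $t_1$ is the Carath\'eodory distance. So $\omega:=e^{t_1}$ satisfies
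\begin{equation}
\omega(x,z)\le\omega(x,y)\,\omega(y,z)\;,\qquad\omega/2\;\le\;\delta^{-1}\le\;\omega^r\;.
\end{equation}
Let $a_t$ be the one-parameter group of transvections with $a_t0=\tanh(t)\epsilon_1$. Let $\BB(z)$ be the Riemannian ball of radius one around $z$. The radial density of $m$ is a multiple of
$$\prod_i\sinh(2t_i)\sinh^{2{\sf b}}(t_i)\prod_{i<j}\big(\sinh(t_i-t_j)\sinh(t_i+t_j)\big)^{\sf a}\;,$$
where $p=2+{\sf a}(r-1)+{\sf b}$. Therefore
\begin{equation}\label{VOL}
\int_\DD\delta_z^{\,\alpha}\,\dd m(z)<\infty\ \ \mbox{for }\alpha>2(p-1)\;,\qquad m\big(K\cdot\BB(a_t0)\big)\ge c\,e^{2(p-1)t}\ \ \mbox{for }t\ge0\;.
\end{equation}
Constants $c,C>0$ may depend on $M$ and, outside subsection \ref{CLASS}, on $\nu$.

\subsection{Automorphic kernels}\label{KER}
For $\nu>p-1$ let $\mu=d_\nu\,\delta_z^{2\nu}\,m$ be normalized to mass one. One has $d_\nu\asymp\nu^n$ as $\nu\to\infty$. The space $\ch_\nu$ consists of the holomorphic functions in $L^2(\mu)$. Its reproducing kernel is $K_w=h(\cdot,w)^{-\nu}$, and $P$ denotes the orthogonal projection onto it. The group $G$ acts on $L^2(\mu)$ by a projective unitary representation $\pi$, irreducible on $\ch_\nu$. We write $A_g:=\pi(g)^{-1}A\,\pi(g)$.

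\noindent Multiplication by $d_\nu^{1/2}\delta_z^\nu$ identifies $L^2(\mu)$ with the fixed space $L^2(m)$. Denote by $[\kappa]$ the operator on $L^2(m)$ with kernel $e^{i\nu\theta}\kappa$. Then $[\kappa]_g=[\kappa(g\,\cdot,g\,\cdot)]$, $P=[\beta]$ with $\beta:=d_\nu\delta^\nu$, and $[\kappa][\kappa']=[\kappa*\kappa']$ with
\begin{equation}
(\kappa*\kappa')(x,z)\;:=\;\int_\DD\kappa(x,y)\,\kappa'(y,z)\,e^{i\nu S(x,y,z)}\,\dd m(y)\;.
\end{equation}
The same integral without the phase is written $\kappa\circ\kappa'$.

\noindent Let $\cl:=L^2(\Gamma\backslash(\DD\times\DD))$. The map $\Pi_\nu\kappa:=\beta*\kappa*\beta$ is an orthogonal projection of $\cl$. Its range $\cl_\nu$ consists of the $\kappa\in\cl$ for which $\delta^{-\nu}\kappa$ is holomorphic in $z$ and antiholomorphic in $w$. Every $A\in\cn_\nu$, extended by zero, equals $[\kappa_A]$ with
$$\kappa_A(z,w)\;=\;\beta(z,w)\,\frac{\langle AK_w,K_z\rangle}{\langle K_w,K_z\rangle}\;.$$
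Since $\int|\kappa_A(z,w)|^2\dd m(z)\le d_\nu\|A\|^2$ and $M$ is compact, $\kappa_A$ lies in $\cl_\nu$. The {\sl Berezin symbol} of $A$ is $\sigma(A)(z):=\kappa_A(z,z)/d_\nu$. It determines $A$.

\noindent For $s\ge0$, let $\ck^s\subset\cl$ be the Banach space defined by
\begin{equation}
\|\kappa\|_s\;:=\;\|\omega^s\kappa\|_\cl+\big\|\,\omega^s|\kappa|\,\big\|_{\rm op}\;,
\end{equation}
where $\|\cdot\|_{\rm op}$ is the norm of the integral operator on $L^2(m)$. For non-negative $\Gamma$-invariant kernels, the norms of $\kappa\circ\kappa'$ and $\kappa'\circ\kappa$ in $\cl$ are at most $\|\kappa\|_{\rm op}\|\kappa'\|_\cl$. As $\omega$ is submultiplicative, $\ck^s$ is a Banach algebra for $\circ$ and for each product $*$.

\noindent The Kunze--Stein theorem \cite{Co} says that convolution by an element of $L^q(G)$, $1\le q<2$, is bounded on $L^2(G)$. Together with (\ref{VOL}) it gives
\begin{equation}\label{KS}
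\delta^{\alpha}\in\ck^s\qquad\mbox{whenever}\qquad\alpha>s+p-1\;.
\end{equation}
In particular $\beta\in\ck^s$ for $s<1/\hbar$.

\subsection{An $\mathfrak{sl}_2(\R)$-triplet and its curvature contraction}\label{CONTR}
The polynomials $\cp\subset\ch_\nu$ form a module over the Lie algebra $\mathfrak g$ of $G$. For $x\in G$ (with a chosen phase for $\pi(x)$), $\Psi=v\otimes\bar u\in\cp\otimes\bar\cp$ and $A\in\cn_\nu$, define a function on $\Gamma\backslash G$ by
\begin{equation}
V_{x,\Psi}A\,(g)\;:=\;\langle\,A_g\,\pi(x)v\,,\,u\,\rangle\;,
\end{equation}
and extend linearly in $\Psi$. We give $\Gamma\backslash G$ its invariant probability measure.

\noindent Every polynomial is a linear combination of derivatives of $K_w$ at $w=0$. Cauchy's inequalities for the function $\langle A_g\pi(x)K_w,K_z\rangle$ therefore give
\begin{equation}\label{LOC}
|V_{x,\Psi}A\,(g)|^2\;\le\;C_\Psi\int_{\BB(g0)\times\BB(gx0)}|\kappa_A|^2\;.
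\end{equation}
Integration over $\Gamma\backslash G$ yields (see appendix \ref{APP1})
\begin{equation}\label{MEAN}
\|V_{a_t,\Psi}A\|_{L^2}\;\le\;C_\Psi\,e^{-(p-1)t}\,\|\kappa_A\|_\cl\qquad(t\ge0)\;.
\end{equation}
The constants are uniform for $\Psi$ in a bounded subset of a finite dimensional space.

\noindent Let $\Omega=\sum X_iX^i$ be the Casimir element. It acts on functions on $M$ as $-\Delta$, where $\Delta\ge0$ is the Laplacian, and on $\cp$ as a scalar. Differentiating in $g$, we find
\begin{equation}\label{CAS}
\Omega\,V_{x,\Psi}A\;=\;V_{x,\Omega_x\Psi}A\;,\qquad\Omega_x\;:=\;\mbox{const}+2\sum_i\Ad(x^{-1})X_i\otimes\bar X^i\;.
\end{equation}

\noindent The disc $\{\zeta\epsilon_1:|\zeta|<1\}$ is the orbit of a subgroup of $G$ with Lie algebra $\mathfrak{sl}_2(\R)=\langle H,E,F\rangle$. We choose the triplet so that $a_t=\exp tH$. The eigenvalues of ${\rm ad}\,H$ on $\mathfrak g$ lie in $\{0,\pm1,\pm2\}$, and the eigenspaces for $2$ and $-2$ are $\R E$ and $\R F$. Define the linear form $z_1$ by $h(z,\zeta\epsilon_1)=1-z_1\bar\zeta$. It maps $\DD$ onto the unit disc. The functions of $z_1$ in $\ch_\nu$ form the Bergman space of weight $\nu$ of that disc, with its usual $\mathfrak{sl}_2(\R)$-action. In particular $z_1$ carries $\mu$ to $\frac{\nu-1}\pi(1-|\zeta|^2)^{\nu-2}\dd\zeta$. On these functions $E$ is a multiple of $(1-z_1)^2\partial_{z_1}-\nu(1-z_1)$, and $F$ is obtained from it by $z_1\mapsto-z_1$. Thus, up to non-zero factors,
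\begin{equation}\label{EK}
E^k1=(1-z_1)^k\;,\qquad F^k1=(1+z_1)^k\;.
\end{equation}
For $x=a_t$, differentiation in $g$ along $H$, $E$ and $e^{-2t}F$ acts on $\Psi$ by
$$H\otimes1+1\otimes\bar H\;,\qquad e^{-2t}E\otimes1+1\otimes\bar E\;,\qquad F\otimes1+e^{-2t}\,1\otimes\bar F\;.$$
The first two operators span the affine algebra for all $t$, and the last two commute in the limit $t\to\infty$. This is the contraction to the Poincar\'e algebra used in \cite{BDS}. The Casimir element contracts to the mass operator: with $\tau:=e^{-t}$,
\begin{equation}\label{MASS}
\tau^2\,\Omega_{a_t}\;=\;c_0\,F\otimes\bar E\;+\;\tau\,R(\tau)\;,\qquad c_0\ne0\;,
\end{equation}
where $R$ is a polynomial with coefficients in $\C+\mathfrak g\otimes\bar{\mathfrak g}$.

\section{Deformation Quantization}
\subsection{The closed invariant product}
The Toeplitz operator of $f\in L^\infty(M)$ is $Tf:=PfP$. Its kernel is $\Pi_\nu(f\beta)$, so
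\begin{equation}\label{ADJ}
\langle\kappa,\kappa_{Tf}\rangle_\cl\;=\;\int_M\kappa(z,z)\,\overline{f(z)}\,\dd m(z)\qquad(\kappa\in\cl_\nu)\;.
\end{equation}
The Berezin transform $\sigma T$ has the integrable $G$-invariant kernel $d_\nu\delta^{2\nu}$.

\noindent Let $(\varphi_j)$ be an orthonormal basis of $L^2(M)$ made of joint eigenfunctions of the invariant differential operators. Write $\Delta\varphi_j=\lambda_j^2\varphi_j$, $\Lambda_j:=1+\lambda_j$ and $f_j:=\langle f,\varphi_j\rangle$. Every integrable $G$-invariant kernel acts on $\varphi_j$ by a scalar, namely its spherical transform \cite{He}. For $\sigma T$ this scalar is given by the formula of Berezin, Unterberger and Upmeier \cite{UUp}:
\begin{equation}\label{BUU}
b_j(\nu)\;=\;\prod_{i=1}^r\frac{\Gamma(\nu-\frac{p-1}2+\ell_i)\,\Gamma(\nu-\frac{p-1}2-\ell_i)}{\Gamma(\nu-\frac{p-1}2+\rho_i)\,\Gamma(\nu-\frac{p-1}2-\rho_i)}\;.
\end{equation}
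Here $\rho_i=\frac12({\sf a}(r-i)+{\sf b}+1)$, and $\ell\in\C^r$ is the spectral parameter of $\varphi_j$. It satisfies $|{\rm Re}\,\ell_i|\le\frac{p-1}2$ and $|\ell|\le C\Lambda_j$. By (\ref{ADJ}) and (\ref{BUU}), $b_j(\nu)>0$.

\noindent It follows that $\kappa_{T\varphi_j}=d_\nu b_j(\nu)\,\delta^\nu\Phi_j$, where $\Phi_j$ is the holomorphic-antiholomorphic extension of $\varphi_j$ to $\DD\times\DD$. Note that $\Phi_j$ does not depend on $\nu$. By (\ref{ADJ}) the elements
\begin{equation}\label{BASIS}
e_j(\nu)\;:=\;\big(d_\nu b_j(\nu)\big)^{1/2}\,\delta^\nu\,\Phi_j
\end{equation}
are orthonormal in $\cl_\nu$. They form a basis, because an element orthogonal to all of them vanishes on the diagonal. We define
\begin{equation}
Qf\;:=\;d_\nu^{1/2}\,\Big[\sum_jf_j\,e_j(\nu)\Big]\;,\qquad\mbox{that is,}\qquad Q=T(\sigma T)^{-1/2}\;.
\end{equation}
Then $Q1=P$ and $Q\bar f=(Qf)^*$. Every $A\in\cn_\nu$ is $Qf$ for a unique $f\in L^2(M)$, and $\sigma(A)=\sum b_j^{1/2}f_j\varphi_j$. For bounded $Qf$ and $Qf'$ we get
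$$\int_Mf\star_\hbar f'\;=\;\int_M\sigma(Qf\,Qf')\;=\;d_\nu^{-1}\langle\kappa_{Qf'},\kappa_{Q\bar f}\rangle_\cl\;=\;\int_Mff'\;,$$
which gives property (ii).

\subsection{Smoothness as decay of kernels}\label{DECAY}
We begin with an orthogonality relation.

\stm{For every bounded $G$-invariant function $\chi$ on $\DD\times\DD$ and $i\ne j$, one has
\begin{equation}\label{DIAG}
\langle\chi\,e_i\,,\,e_j\rangle_\cl\;=\;0\;.
\end{equation}}

\noindent Indeed, $\kappa_{Tf}(z,w)=\int\beta(z,x)f(x)\beta(x,w)e^{i\nu S(z,x,w)}\dd m(x)$. Unfolding the integral over $\Gamma\backslash\DD^4$ gives
$$\langle\chi\,\kappa_{Tf},\kappa_{Tf'}\rangle_\cl\;=\;\int_{\Gamma\backslash(\DD\times\DD)}N(x,y)\,f(x)\,\overline{f'(y)}\;,$$
with $N$ a $G$-invariant kernel and $|N|\le\|\chi\|_\infty(\beta\circ\beta)^2$. By (\ref{KS}) this majorant is integrable. So the unfolding is legitimate, and $N$ acts diagonally on the $\varphi_j$.

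\noindent By monotone convergence we obtain, for all $s\ge0$,
\begin{equation}\label{PYTH}
\Big\|\omega^s\sum_jf_je_j\Big\|_\cl^2\;=\;\sum_j|f_j|^2\,\|\omega^se_j\|_\cl^2\;.
\end{equation}
The moments of $e_j$ obey the following bounds.

\stm{One has
\begin{equation}\label{MOM}
\|\omega^se_j\|_\cl\ge c\,\Lambda_j^s\quad(s\ge0)\;,\qquad\|\delta^{-s}e_j\|_\cl\le C\Lambda_j^{rs}\quad(0\le s<1/\hbar)\;.
\end{equation}}

\noindent To prove the first one, note that $V_{x,\Psi}(T\varphi_j)(g)$ is an integral of $\varphi_j(gz)$ over $z$. Hence it is an eigenfunction of $\Omega$, and (\ref{CAS}) reads
\begin{equation}\label{EIG}
V_{x,\Omega_x\Psi}\,Q\varphi_j\;=\;-\lambda_j^2\;V_{x,\Psi}\,Q\varphi_j\;.
\end{equation}
Take $\Psi=1\otimes1$. Then $\Omega_x\Psi$ lies in a fixed finite dimensional space and has norm $O(\omega(0,x0)^2)$. So (\ref{LOC}) gives
$$\lambda_j^4\,|e_j(z,w)|^2\;\le\;C\,\omega(z,w)^4\int_{\BB(z)\times\BB(w)}|e_j|^2\;.$$
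Integrating, we get $\|\omega^{-2}e_j\|_\cl\le C\Lambda_j^{-2}$. Jensen's inequality for the probability density $|e_j|^2$ gives $\|\omega^se_j\|^2\ge\|\omega^{-2}e_j\|^{-s}$, which is the first bound.

\noindent For the second one, use (\ref{BASIS}) at the two weights $\nu$ and $\nu-s>p-1$:
\begin{equation}\label{RATIO}
\|\delta^{-s}e_j(\nu)\|_\cl^2\;=\;\frac{d_\nu\,b_j(\nu)}{d_{\nu-s}\,b_j(\nu-s)}\;.
\end{equation}
By (\ref{BUU}) and Stirling's formula this is at most $C\prod_i(1+|\ell_i|)^{2s}$.

\vspace{2mm}

\noindent Now fix $s_1\in(0,1/\hbar)$. Define $R_j$ by $R_j^{2s_1}=2\|\delta^{-s_1}e_j\|_\cl^2$, so that $R_j\le C\Lambda_j^r$. Let $\chi_j$ be the indicator function of $\{\delta\ge1/R_j\}$. Chebyshev's inequality gives $\|\chi_je_j\|^2\ge\frac12$, and (\ref{DIAG}) gives
\begin{equation}\label{CUT}
e_j\;=\;\|\chi_je_j\|_\cl^{-2}\;\Pi_\nu(\chi_je_j)\;.
\end{equation}
By (\ref{LOC}) and the compactness of $M$, the $e_j$ are uniformly bounded. Also $\chi_j\le(R_j\delta)^N$ for every $N$. Multiplying (\ref{CUT}) by $f_j$ and summing, with the help of Weyl's law, we have shown:

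\stm{For $f\in C^\infty(M)$ there is a $\Gamma$-invariant kernel $\kappa$ such that
\begin{equation}\label{RAPID}
Qf\;=\;P\,[\kappa]\,P\;,\qquad|\kappa|\le C_N(f)\,\delta^N\quad\mbox{for all }N\;,
\end{equation}
where the $C_N$ are continuous seminorms on $C^\infty(M)$. In particular $Qf$ is bounded.}

\subsection{Changing the curvature: evolution of the intertwiner}
Fix $s>0$ and let $\nu$ vary in $(s+p-1,\infty)$. By (\ref{KS}), the map $\nu\mapsto\beta$ is smooth with values in $\ck^s$, since powers of $\log\delta$ are absorbed by lowering $\nu$ slightly. The product $*$ depends smoothly on $\nu$ because $S$ is bounded. So $\Pi_\nu$ is a smooth family of bounded idempotents, both on $\cl$ and on $\ck^s$. Choose $\nu_0$ in the interval and consider the linear evolution problem
\begin{equation}\label{KATO}
\partial_\nu U_\nu\;=\;[\,\partial_\nu\Pi_\nu\,,\,\Pi_\nu\,]\;U_\nu\;,\qquad U_{\nu_0}=I\;.
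\end{equation}
Its solution is a smooth family of invertible operators, both on $\cl$ and on $\ck^s$.

\stm{The solution of {\rm(\ref{KATO})} intertwines the quantizations: $U_\nu\,e_j(\nu_0)=e_j(\nu)$ for all $j$.}

\noindent To see this, differentiate (\ref{BASIS}) in $\cl$, as (\ref{MOM}) allows. One gets $\partial_\nu e_j=(c_j+\log\delta)\,e_j$ with $c_j$ real. By (\ref{DIAG}) and dominated convergence this vector is orthogonal to $e_i$ for $i\ne j$. Its scalar product with $e_j$ is real, hence zero since $\|e_j\|=1$. Thus $\Pi_\nu\partial_\nu e_j=0$. Differentiating $\Pi_\nu e_j=e_j$ now gives $\partial_\nu e_j=(\partial_\nu\Pi_\nu)e_j=[\partial_\nu\Pi_\nu,\Pi_\nu]e_j$. The assertion follows by uniqueness.

\noindent Consequently the space
\begin{equation}
\ca^s\;:=\;\Big\{\,f\in L^2(M)\ :\ \sum_jf_j\,e_j(\nu)\in\ck^s\,\Big\}
\end{equation}
does not depend on $\nu>s+p-1$, and the corresponding norms are equivalent. For each such $\nu$ it is identified with the closed subalgebra $\ck^s\cap\cl_\nu$ of $(\ck^s,*)$. This subalgebra has unit $\beta$ and is stable under adjoints. The inclusion $\ca^s\subset H^s(M)$ follows from (\ref{PYTH}) and (\ref{MOM}). The inclusion $C^\infty(M)\subset\ca^s$ follows from (\ref{RAPID}) and (\ref{KS}).

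\noindent In terms of $\kappa=\sum f_je_j(\nu_0)$ and $\kappa'=\sum f'_je_j(\nu_0)$, the product and the representation are
$$d_\nu^{1/2}\,U_\nu^{-1}(U_\nu\kappa*U_\nu\kappa')\qquad\mbox{and}\qquad d_\nu^{1/2}\,[U_\nu\kappa]\;.$$
The first is smooth in $\nu$. So is the second, as an operator on $L^2(m)$, because $\theta$ is bounded. This proves (A) except for (\ref{LIM}), and it proves the first assertion of (B).

\subsection{Uniform bounds and the classical limit}\label{CLASS}
We use the known asymptotics of Toeplitz operators on the universal covering space \cite{Ha}. For $f,f'\in C^\infty(M)$ and real $\nu\to\infty$,
\begin{equation}\label{TOE}
\begin{gathered}
\|Tf\|\to\|f\|_\infty\;,\qquad\|Tf\,Tf'-T(ff')\|\to0\;,\\
\|\,i\nu[Tf,Tf']-T\{f,f'\}\|\to0\;.
\end{gathered}
\end{equation}
The last relation fixes our normalization of the invariant Poisson bracket. Since $\|Tf\|\le\|f\|_\infty$, the second relation holds uniformly on compact subsets of $C(M)$.

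\noindent In this subsection $\nu$ is large and the constants do not depend on it. We first bound $\|Q\varphi_j\|$. One has $|e_j|\le d_\nu^2\;\delta^{2p}\circ|e_j|\circ\delta^{2p}$. By (\ref{VOL}) and (\ref{TRI}), $\delta^{2p}(\cdot,w)$ is square integrable and $\sum_{\gamma\in\Gamma}\delta^{2p}(z,\gamma x)$ is bounded. The Cauchy--Schwarz inequality then gives $|e_j|\le Cd_\nu^2$. Take $s_1=1$ in subsection \ref{DECAY}. By (\ref{RATIO}) and $\Gamma(x+1)=x\Gamma(x)$, the bound $R_j\le C\Lambda_j^r$ is uniform in $\nu$. The volume of $\{z:\delta_z\ge1/R\}$ is at most $CR^{2p}$. Schur's test applied to (\ref{CUT}) yields
\begin{equation}\label{POLY}
\|Q\varphi_j\|\;\le\;C\,\nu^{3n}\,\Lambda_j^{2pr}\;.
\end{equation}
On the other hand, (\ref{BUU}) gives $|b_j(\nu)^{-1/2}-1|\le C\Lambda_j^2/\nu$ when $\Lambda_j\le\nu^{1/4}$.

\noindent Let $f\in H^{s_0}(M)$, with $s_0$ large in terms of $n$, $p$ and $r$. By (\ref{POLY}), the indices with $\Lambda_j>\nu^{1/4}$ contribute $O(\nu^{-2})$ to $Qf$. Hence
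$$Qf\;=\;Tf+\nu^{-1}\,Tf^{(\nu)}+O(\nu^{-2})\;,\qquad f^{(\nu)}:=\nu\Big(\sum_{\Lambda_j\le\nu^{1/4}}b_j^{-1/2}f_j\varphi_j-f\Big)\;.$$
The coefficients of $f^{(\nu)}$ are bounded by $C\Lambda_j^4|f_j|$, so $f^{(\nu)}$ stays in a compact subset of $C(M)$. Since $\nu\hbar\to1$, the relations (\ref{LIM}) hold for every pair in $H^{s_0}(M)$ that satisfies (\ref{TOE}).

\noindent Finally, the bilinear maps $\nu[Tf,Tf']$ are pointwise bounded on $C^\infty(M)$. By the Banach--Steinhaus theorem they are uniformly bounded for some Sobolev norm. The order of this norm depends only on $\DD$; indeed the Lipschitz norm suffices, because
$$Tf\,Tf'-T(ff')=P\,[P,f]\,[P,f']\,P$$
and Schur's test gives $\|[P,f]\|\le C\nu^{-1/2}\|\dd f\|_\infty$. So (\ref{TOE}) extends by density to $H^{s_0}(M)$, and (A) is proved.

\subsection{The de-contraction procedure: inverting the mass operator}\label{DECON}
From now on $\hbar$ is fixed. Choose an integer $N$ with $2N>1/\hbar$, and set
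\begin{equation}
k:=9N\;,\qquad u:=(1-z_1)^k\;,\qquad v:=(1+z_1)^k\;,\qquad V_t:=V_{a_t,\,v\otimes\bar u}\;.
\end{equation}

\stm{If $A=Qf\in\cn_\nu$ with $f\in H^{1/\hbar}(M)$, then
\begin{equation}\label{SMALL}
\lim_{t\to\infty}\;e^{\nu t}\,\|V_tA\|_{L^2(\Gamma\backslash G)}\;=\;0\;.
\end{equation}}

\noindent To prove this, put $\ct_l:=F^l\cp\otimes\overline{E^l\cp}$ and $D:=\tau^2\Omega_{a_t}$. By (\ref{EK}), $v\otimes\bar u\in\ct_k$. The contracted problem is solved at once, since the mass operator $F\otimes\bar E$ maps $\ct_{l-1}$ onto $\ct_l$. As $({\rm ad}\,E)^3=({\rm ad}\,F)^3=0$, the coefficients of $R(\tau)$ in (\ref{MASS}) map $\ct_l$ into $\ct_{l-2}$. For polynomials in $\tau$ we therefore have
$$\ct_l[\tau]\;\subset\;D\,\ct_{l-3}[\tau]\;+\;\tau\,\ct_{l-3}[\tau]\;.$$
Apply this $3N$ times. Each resulting term contains $D^N$ or $\tau^{2N}$, so
$$v\otimes\bar u\;=\;\tau^{2N}\big(\,\Omega_{a_t}^N\,\Psi_1(\tau)+\Psi_2(\tau)\,\big)\;,$$
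with $\Psi_1$ and $\Psi_2$ polynomials with values in $\cp\otimes\bar\cp$.

\noindent Decompose $f=\sum_{l\ge0}f^l$, where $f^l$ collects the indices with $e^l\le\Lambda_j<e^{l+1}$. By (\ref{EIG}),
$$V_tQf^l\;=\;\tau^{2N}\big(V_{a_t,\Psi_1}Q(-\Delta)^Nf^l+V_{a_t,\Psi_2}Qf^l\big)\;.$$
Applying (\ref{MEAN}) to either side gives
$$\|V_tQf^l\|\;\le\;C\,e^{-(p-1)t}\,\min(1,e^{2N(l-t)})\,\|f^l\|_{L^2}\;.$$
Also by (\ref{MEAN}), $V_tA=\sum_lV_tQf^l$ in $L^2$. Since $\nu=p-1+1/\hbar$, we obtain
$$e^{\nu t}\|V_tA\|\;\le\;C\sum_l\Big(e^{(t-l)/\hbar}\min(1,e^{2N(l-t)})\Big)\;e^{l/\hbar}\|f^l\|_{L^2}\;.$$
The bracket decreases exponentially in $|t-l|$, and $e^{l/\hbar}\|f^l\|\to0$ by hypothesis. This proves (\ref{SMALL}).

\subsection{The boundary term of a product}
Let $A=Qf$ and $A'=Qf'$ with $f,f'\in C^\infty(M)$. Define a continuous function on $(\Gamma\backslash G)^2$ by
$$L_t(g,g')\;:=\;e^{\nu t}\,\langle\,\pi(a_t)\,A'_{g'}v\,,\,A^*_gu\,\rangle\;,$$
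so that
\begin{equation}\label{GRAPH}
e^{\nu t}\,V_t(AA')(g)\;=\;L_t(g,ga_t)\;.
\end{equation}

\stm{As $t\to\infty$, $L_t$ converges uniformly to a function $L$. If neither $f$ nor $f'$ is constant, $L$ is not identically zero.}

\noindent {\bf The limit.} Write $A^*=P[\kappa]P$ and $A'=P[\kappa']P$ as in (\ref{RAPID}). Then $A^*_gu=Pu_g$ and $A'_{g'}v=Pv_{g'}$, with $u_g:=[\kappa]_gu$ and $v_{g'}:=[\kappa']_{g'}v$ regarded as elements of $L^2(\mu)$. We have
$$|u_g(z)|\;\le\;\int|\kappa(gz,gy)|\,(\delta_y/\delta_z)^\nu\,|u(y)|\,\dd m(y)\;.$$
Here $\delta_y/\delta_z\le2^r/\delta(y,z)$ by (\ref{TRI}). Moreover $|1-y_1|\le\omega(y,z)^2|1-z_1|$, because $z_1$ decreases the Carath\'eodory distance and $\log|1-\zeta|$ is $2$-Lipschitz on the disc. The decay of $\kappa$ and $\kappa'$ now gives, uniformly in $g$ and $g'$,
\begin{equation}\label{FLAT}
|u_g(z)|\le C\,|1-z_1|\;,\qquad|v_{g'}(w)|\le C\,|1+w_1|\;.
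\end{equation}
In the same way, $[\kappa]_g$ maps bounded functions to bounded functions.

\noindent Next, $e^{\nu t}\,(\pi(a_t)K_w)(z)=h_t(z,w)^{-\nu}$, where
\begin{equation}\label{HT}
\begin{aligned}
h_t(z,w)\;&:=\;e^{-t}(\cosh t-z_1\sinh t)\,h(a_{-t}z,w)\\
&\phantom{:}=\;e^{-t}(\cosh t+\bar w_1\sinh t)\,h(z,a_tw)\;.
\end{aligned}
\end{equation}
Hence $L_t(g,g')=\iint\overline{u_g(z)}\,h_t(z,w)^{-\nu}\,v_{g'}(w)\,\dd\mu(z)\,\dd\mu(w)$. We show in appendix \ref{APP2} that $h_t$ tends to a polynomial $h_\infty$ in $z,\bar w$ without zeros on $\DD\times\DD$, and that
\begin{equation}\label{L1}
h_t^{-\nu}\longrightarrow h_\infty^{-\nu}\quad\mbox{in}\quad L^1\big(\,|1-z_1|\,|1+w_1|\,\dd\mu(z)\,\dd\mu(w)\,\big)\;.
\end{equation}
By (\ref{FLAT}), $L_t$ converges uniformly to $L(g,g'):=\iint\bar u_g\,h_\infty^{-\nu}\,v_{g'}\,\dd\mu\,\dd\mu$.

\vspace{2mm}

\noindent {\bf Factorization.} Let $\C^n=\C\epsilon_1\oplus Z_{1/2}\oplus Z_0$ be the Peirce decomposition. Let $k_\alpha\in K$ act on the three summands by $1$, $e^{i\alpha}$ and $e^{2i\alpha}$. It fixes $v$, so $v_{g'k_\alpha}=v_{g'}\circ k_\alpha$.

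\noindent The orbit $\alpha\mapsto k_\alpha w$ bounds a holomorphic disc centred at $w_1\epsilon_1$, and this disc lies in $\DD$ by convexity. Thus the mean of $h_\infty(z,\cdot)^{-\nu}$ over the orbit is its value at $w_1\epsilon_1$. From (\ref{HT}) we read $h_\infty(z,w_1\epsilon_1)=\frac12(1-z_1)(1+\bar w_1)$. Fubini's theorem applies by (\ref{FLAT}) and (\ref{L1}), and gives
\begin{equation}\label{FACT}
\frac1{2\pi}\int_0^{2\pi}L(g,g'k_\alpha)\,\dd\alpha\;=\;2^\nu\;\overline{J(g)}\;J'(g')\;,
\end{equation}
with
$$J(g):=\int\frac{u_g(z)}{(1-\bar z_1)^\nu}\,\dd\mu(z)\;,\qquad J'(g'):=\int\frac{v_{g'}(w)}{(1+\bar w_1)^\nu}\,\dd\mu(w)\;.$$

\vspace{2mm}

\noindent {\bf Non-vanishing.} Suppose that $J\equiv0$. We show that $A$ is scalar.

\noindent The function $|1-z_1|^{1-\nu}$ is $\mu$-integrable, and $|1-z_1|\le2|1-\varrho z_1|$ for $0\le\varrho\le1$. By (\ref{FLAT}) and dominated convergence, $(A_g^*u)(\varrho\epsilon_1)\to J(g)=0$ as $\varrho\to1$, uniformly in $g$. Fix $g$ and put $\psi_l(\zeta):=(A_g^*z_1^l)(\zeta\epsilon_1)$. Replacing $g$ by its composition with the rotation $z\mapsto\xi z$, we obtain
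$$\sum_{l=0}^k\binom kl(-1)^l\,\xi^{k-l}\,\psi_l(\varrho\xi)\;\longrightarrow\;0\qquad\mbox{uniformly in }|\xi|=1\;.$$
Each $A_g^*z_1^l$ is the projection of a bounded function, so
$$|\psi_l(\zeta)|\;\le\;C\int|1-\zeta\bar z_1|^{-\nu}\,\dd\mu\;\le\;C\log\frac2{1-|\zeta|}\;.$$
We may therefore replace $\xi^{k-l}$ by $(\varrho\xi)^{k-l}$. The holomorphic function $\sum_l\binom kl(-1)^l\zeta^{k-l}\psi_l(\zeta)$ then tends to $0$ at the boundary of the disc, so it vanishes. Its value at $\zeta=0$ gives
$$\langle A_g^*\,z_1^k\,,\,1\rangle\;=\;0\qquad\mbox{for all }g\in G\;.$$

\noindent Let $X_\pm$ be the raising and lowering operators for the rotations of our $\mathfrak{sl}_2(\R)$, normalized so that $X_+^*=-X_-$ and $[X_+,X_-]$ measures the weight. Then $X_-1=0$, and $X_+^k1$ is a non-zero multiple of $z_1^k$. The last identity thus says that $X_+^k\phi=0$, where $\phi(g):=\langle A_g^*1,1\rangle$ is the Berezin symbol of $A^*$. It is a smooth $K$-invariant vector of $L^2(\Gamma\backslash G)$.

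\noindent A smooth vector $\psi$ of weight $2l$ satisfies $\|X_+\psi\|^2=\|X_-\psi\|^2+2l\|\psi\|^2$. Applying this to $\psi=X_+^l\phi$ for $l=k-1,\dots,0$ gives $X_+\phi=X_-\phi=0$. The annihilator of $\phi$ in $\mathfrak g$ then strictly contains the Lie algebra of $K$, which is a maximal subalgebra. So $\phi$ is constant, $A$ is scalar, and $f$ is constant.

\noindent The same argument, after the rotation $z\mapsto-z$, shows that $J'\equiv0$ forces $f'$ to be constant. With (\ref{FACT}) the assertion is proved.

\vspace{2mm}

\noindent We can now finish the proof of (B). By the Howe--Moore theorem \cite{HM}, the flow $a_t$ is mixing on $\Gamma\backslash G$. Since $L$ is continuous on a compact space, (\ref{GRAPH}) gives
\begin{equation}
\lim_{t\to\infty}\;e^{2\nu t}\,\|V_t(AA')\|^2_{L^2}\;=\;\iint|L(g,g')|^2\,\dd g\,\dd g'\;.
\end{equation}
If neither $f$ nor $f'$ is constant, this limit is positive, and (\ref{SMALL}) shows that $f\star_\hbar f'\notin H^{1/\hbar}(M)$. If one of them is constant, then $f\star_\hbar f'=ff'$ is smooth.

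\subsection{Unterberger type calculi and the case of rank one}
Let $\Op$ be a covariant calculus and $f\in C^\infty(M)$. Write $\Op(f)=Q\tilde f$ and $\Op(\Delta^Nf)=Q\hat f$, with $\tilde f,\hat f\in L^2(M)$. Comparing Berezin symbols gives $\lambda_j^{2N}b_j^{1/2}\tilde f_j=b_j^{1/2}\hat f_j$. So $\Delta^N\tilde f\in L^2(M)$ for every $N$. The range of $\Op$ is therefore contained in $Q(C^\infty(M))$, and (C) follows from (B).

\noindent Covariant calculi include all bounded quantizations of the form
$$\Op(f)\;=\;\int_Gf(g0)\;\pi(g)\,\Theta\,\pi(g)^{-1}\,\dd g\;,$$
where $\Theta$ commutes with $\pi(K)$ and has an integrable Berezin symbol. In that case $\sigma\circ\Op$ is an invariant convolution. The projection onto the constants gives the Toeplitz calculus. The symmetry $z\mapsto-z$ has symbol $\prod(\cosh2t_i)^{-\nu}$, which is integrable by (\ref{VOL}). For the disc it gives the calculus of A.~and J.~Unterberger \cite{UU}, on which \cite{Bi17} is based. Composing $\Op$ with an operator on $C^\infty(M)$ that commutes with $\Delta$ gives another covariant calculus. None of these calculi maps $C^\infty(M)$ isomorphically onto an algebra.

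\vspace{2mm}

\noindent It remains to prove (D). Let $r=1$, $0<s'<s''<1/\hbar$, $f\in H^{s''}(M)$ and $\kappa=\sum f_je_j$. By (\ref{PYTH}) and (\ref{MOM}), $\|\omega^{s''}\kappa\|_\cl\le C\|f\|_{H^{s''}}$. Let ${\cal F}$ be a bounded fundamental domain, and let $\alpha(\gamma)$ be the supremum of $\omega^{s'}|\kappa|$ on ${\cal F}\times\gamma{\cal F}$. The mean value inequality gives
$$\sum_{\gamma\in\Gamma}\alpha(\gamma)^2\,\omega(0,\gamma0)^{2(s''-s')}\;\le\;C\,\|f\|^2_{H^{s''}}\;.$$
The group $\Gamma$ is word hyperbolic, so it has the rapid decay property \cite{Jo,dH}: the norm of convolution by $\alpha$ on $\ell^2(\Gamma)$ is bounded by an $\ell^2$-norm of $\alpha$ with a weight polynomial in the word length. As $\log\omega(0,\gamma0)$ is comparable to the word length, and this convolution dominates $\omega^{s'}|\kappa|$, we get $\kappa\in\ck^{s'}$. Thus
$$H^{s''}(M)\;\subset\;\ca^{s'}\;\subset\;H^{s'}(M)\;.$$
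For $s\le1/\hbar$ it follows that $H^{s-}(M)=\bigcap_{s'<s}\ca^{s'}$, which is a Fr\'echet algebra. For $s>1/\hbar$ one has $C^\infty(M)\subset H^{s-}(M)\subset H^{1/\hbar}(M)$, and (B) shows that $H^{s-}(M)$ is not an algebra.

\appendix
\section{Complements}
\subsection{On the mean square estimate (\ref{MEAN})}\label{APP1}
Put $N(z,w):=\int_{\Gamma\backslash G}|\kappa_A(gz,gw)|^2\dd g$. This function is $G$-invariant, and $\int N(0,w)\,\dd m(w)=\|\kappa_A\|_\cl^2/m(M)$. By (\ref{LOC}),
$$\|V_{a_t,\Psi}A\|^2\;\le\;C\int_{\BB(0)}\int_{\BB(a_t0)}N(z,w)\,\dd m(w)\,\dd m(z)\;.$$
For $z\in\BB(0)$, the pair $(z,a_t0)$ is conjugate to a pair $(0,y)$ with $y\in\BB(a_t0)$. So the inner integral is at most the integral of $N(0,\cdot)$ over the ball of radius $2$ around $a_t0$. By (\ref{VOL}), a maximal $4$-separated subset of $Ka_t0$ has at least $ce^{2(p-1)t}$ points. The ball therefore has that many disjoint translates under $K$. Since $N(0,\cdot)$ is $K$-invariant, (\ref{MEAN}) follows.

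\subsection{On the contracted reproducing kernel}\label{APP2}
We prove (\ref{L1}). The polynomials $h(\cdot,w)$ span a finite dimensional space, on which our $\mathfrak{sl}_2(\R)$ acts by the formulas for $\pi$ with $\nu=-1$. By (\ref{HT}), $e^th_t(\cdot,w)$ is the image of $h(\cdot,w)$ under $a_t$. So $e^th_t$ is a Laurent polynomial in $e^t$ whose coefficients are polynomials in $z$ and $\bar w$. As $|h_t|\le2^r$ for $t\ge0$, we get
$$h_t\;=\;h_\infty+O(e^{-t})\qquad\mbox{uniformly on }\DD\times\DD\;.$$
Introduce
$$\Xi_t(z,w)\;:=\;e^t\,\delta_z\,\delta(z,a_tw)\,\delta_w\;=\;\frac{\delta_z^2\,\delta_w^2}{|h_t(z,w)|}\;,$$
so that $|h_t|^{-\nu}\dd\mu\,\dd\mu=d_\nu^2\,\Xi_t^\nu\,\dd m\,\dd m$. From (\ref{TRI}) and the formula $\delta(z,a_t0)=\delta_z/|\cosh t-z_1\sinh t|$ we obtain
\begin{equation}\label{XI}
\Xi_t\le C\;,\qquad\Xi_t\le\frac{C\,\delta_z^2}{|1-z_1|}\;,\qquad\Xi_t\le\frac{C\,\delta_w^2}{|1+w_1|}\;.
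\end{equation}
The first inequality shows that $|h_t|$ and $|h_\infty|$ are at least $c\,\delta_z^2\delta_w^2$. On the star-shaped set $\Sigma_t:=\{\delta_z\ge e^{-t/8},\ \delta_w\ge e^{-t/8}\}$ we therefore have, for large $t$,
\begin{equation}\label{CORE}
h_t^{-\nu}\;=\;h_\infty^{-\nu}\,\big(1+O(e^{-t/2})\big)\;.
\end{equation}

\noindent To control the complement, let $\alpha>p-1$ and $N:=\delta^\alpha\circ\delta^\alpha\circ\delta^\alpha$. Then $\iint\Xi_t^\alpha\,\dd m\,\dd m=e^{\alpha t}N(0,a_t0)$. By (\ref{KS}), $\omega^sN(0,\cdot)$ is square integrable for $0\le s<\alpha-p+1$. It is $K$-invariant, and by (\ref{TRI}) it varies by a bounded factor on unit balls. So (\ref{VOL}) gives $N(0,a_t0)\le Ce^{-(s+p-1)t}$. Hence, for every $\eta>0$,
\begin{equation}\label{CRUDE}
\iint\Xi_t^\alpha\,\dd m\,\dd m\;\le\;C\,e^{\eta t/8}\;.
\end{equation}
Choose $\eta\in(0,1)$ with $\alpha:=\nu-\eta>p-1$, and write $\varpi:=|1-z_1|\,|1+w_1|$. Outside $\Sigma_{t-1}$, the inequalities (\ref{XI}) give $\varpi\,\Xi_t^\eta\le Ce^{-\eta t/4}$. With (\ref{CRUDE}) this yields
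\begin{equation}\label{TAIL}
\iint_{(\DD\times\DD)\setminus\Sigma_{t-1}}\varpi\,|h_t|^{-\nu}\,\dd\mu\,\dd\mu\;\le\;C\,e^{-\eta t/8}\;.
\end{equation}
By (\ref{CORE}), the same bound holds for the integral of $\varpi|h_\infty|^{-\nu}$ over $\Sigma_t\setminus\Sigma_{t-1}$. Summing over integers $t$ shows that $\varpi|h_\infty|^{-\nu}$ is integrable. Then (\ref{L1}) follows from (\ref{CORE}) and (\ref{TAIL}).

\end{document}
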